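\documentclass[conference, compsoc]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled, linesnumbered, vlined]{algorithm2e}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\def\N{\mathbb{N}}
\def\fraise{\textit{raise}}
\def\ftest{\textit{test}}
\def\fcheck{\textit{check}}
\def\serve{\textit{serve}}
\def\seats{\textit{seats}}
\def\commit{\textit{commit}}
\def\adopt{\textit{adopt}}
\def\val{\textsc{val}}
\def\proposed{\textsc{proposed}}
\def\result{\textsc{result}}
\def\staffed{\textsc{staffed}}
\def\last{\textsc{last}}
\def\out{\textsc{out}}
\def\Ar{\mathrm{Ar}}
\def\Run{\mathrm{Run}}
\def\Crash{\mathrm{Crash}}

\begin{document}

\title{The Weakest Failure Detector for Consensus in Unknown and Anonymous Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
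We determine which information about crashes is needed to solve consensus among an unknown number of anonymous processes. If the processes share registers or weak-sets, the answer is a new failure detector $\Gamma$. It appoints a sequence of committees, and it need neither elect a leader nor report a crash. We prove that $\Gamma$ is the weakest of all failure detectors for consensus, in every environment. In broadcast networks that merge identical messages, $\Gamma$ together with a quorum detector is the weakest among the detectors that make no timing promises. Without this restriction there is no explicit answer for such networks: no failure detector with a Borel specification is the weakest for consensus, already for five processes and one crash.
\end{abstract}

\section{Introduction}

For processes with IDs, we know exactly what it takes to solve consensus despite crashes. The eventual leader detector $\Omega$ is necessary and sufficient in shared memory, and in message-passing systems it has to be combined with the quorum detector $\Sigma$ \cite{CHT,LH,DFG}. Both detectors output IDs, and the proofs of their necessity attribute every observation to the process that made it.

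Anonymous processes may behave identically for an arbitrarily long time, and nobody can tell how many of them stand behind a message or a written value. Delporte-Gallet, Fauconnier and Tielmann \cite{DFT} asked under which conditions consensus can be solved in this situation. They gave sufficient synchrony conditions and showed that a group of identical processes can take the place of a leader. In this paper, we look for conditions that are also necessary, that is, for the anonymous counterparts of the theorems on $\Omega$ and $\Sigma$.

We first consider shared memory, which consists of registers or of the weak-sets used in \cite{DF,DFT}. We define a failure detector $\Gamma$ that tells every process on which of the committees $1,2,3,\dots$ it sits. It promises that some committee is decisive and that all committees up to this one have a correct member. A committee is decisive if it has a single member, or if all its members are correct and the next committee is empty. We show that $\Gamma$ solves consensus (Theorem~\ref{thm:suff}) and that it can be emulated from \emph{every} failure detector that solves consensus (Theorem~\ref{thm:weakest}). This holds in every environment, whether the number of processes is known or not.

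The difficulty lies in the emulation. It cannot find out whether a sequence of observations was made by one process or by several, so it does not know which runs it is entitled to simulate. We let it profit from both answers. A group of identical processes is first made a committee. If the group has one member, this committee is decisive. Otherwise it is legitimate to simulate the group as two processes, and this simulation yields the next committee.

We then turn to asynchronous broadcast networks in which, as in \cite{DFT}, the received messages form a set. We call a detector untimed if its outputs remain legal when they are slowed down at individual processes. Examples are $\Omega$, $\Sigma$ and the eventually perfect detector. Among the untimed detectors, the weakest one for consensus is $\Gamma$ combined with a quorum detector $\Lambda$ (Theorem~\ref{thm:net}).

Finally, we show that some restriction of this kind is unavoidable. For every detector $W$ with a Borel specification that solves consensus in these networks, there is another such detector from which $W$ cannot be emulated (Theorem~\ref{thm:borel}). A specification is Borel whenever it is written with quantifiers over times, processes and output values. Hence no definition in the usual style describes a weakest failure detector for this model. The reason is that an anonymous process can lag behind an identical one without anybody noticing. Shared memory exposes such a lag, while a network does not.

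\subsection{Related work}

Bonnet and Raynal \cite{BR} defined anonymous versions $A\Omega$ and $A\Sigma$ of the classical detectors and conjectured a weakest detector for anonymous consensus. Ar\'evalo et al.~\cite{AFIJR} revised the conjecture, and Li \cite{Li} called the question the major open problem on anonymous systems. Bouzid and Travers \cite{BT12} gave a weakest detector for anonymous message passing. This line of work uses channels that deliver every copy of a message separately, so that processes can count each other. Counting is possible neither in anonymous shared memory nor in the networks of \cite{DFT}. Our detector $\Lambda$ adapts the labelled quorums of \cite{BR,AFIJR} to a model without counting.

In anonymous shared memory, obstruction-free consensus is solvable \cite{GR}. Consensus is solvable with $A\Omega$, which eventually tells exactly one correct process that it is the leader \cite{DF,BST}. The result closest to ours is again due to Bouzid and Travers \cite{BT16}. They introduced a failure counter $C$ and proved it to be the weakest for consensus among the \emph{anonymity-preserving} detectors, which cannot be relied upon to break symmetry. This class excludes $A\Omega$. Theorem~\ref{thm:weakest} has no such restriction, and $\Gamma$ is in general strictly weaker than both $C$ and $A\Omega$.

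We use several known techniques: valence arguments \cite{FLP}, the simulation of runs from detector samples \cite{CHT,LH}, clones \cite{FHS}, histories as substitutes for IDs \cite{DFT}, adopt-commit objects \cite{Gafni} and conflict detectors \cite{AE}. Our committees run a form of safe agreement \cite{BG}, which was used in the anonymous setting in \cite{BT16}.

Jayanti and Toueg \cite{JT} proved that, with IDs, every problem has a weakest failure detector. Their construction combines all sufficient detectors and does not promise a Borel specification. We know of no earlier result which excludes every explicit specification of a weakest failure detector.

\section{Model and Definitions}

An algorithm is a single deterministic automaton with countably many states, which is executed by all processes. The initial state of a process depends only on its input. The current state determines the next step, which is either a query to the failure detector or a communication step. Throughout, \emph{almost all} means all but finitely many.

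\subsection{Environments and failure detectors}

A \emph{failure pattern} $F$ consists of a finite set $\Pi$ of processes and a crash time in $\N\cup\{\infty\}$ for each of them. Processes with crash time $\infty$ are \emph{correct}, the others are \emph{faulty}, and at least one process is correct. An \emph{environment} is any set of failure patterns. They need not have the same number of processes.

A \emph{history} $H$ gives a value $H(p,t)$, from a fixed countable set, for every process $p$ and every time $t$ before its crash. A \emph{failure detector} $D$ assigns a nonempty set $D(F)$ of histories to every $F$ in the environment.

A \emph{run} with $F$ and $H\in D(F)$ is a sequence of steps at nondecreasing times. A process takes at most one step at any time, and only before its crash. A query by $p$ at time $t$ returns $H(p,t)$. A run is \emph{fair} if all correct processes take infinitely many steps.

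An algorithm \emph{emulates} $D'$ from $D$ if it maintains an output variable at every process such that, in every fair run with $F$ and $H\in D(F)$, the values of these variables form a history in $D'(F)$.

\subsection{Communication}

In \emph{shared memory}, the processes have atomic multi-writer registers, or weak-sets, or both. A weak-set \cite{DF} has operations \textit{add} and \textit{get}. The result of a \textit{get} includes every value whose \textit{add} finished before the \textit{get} began, and only values whose \textit{add} began before the \textit{get} finished.

In a \emph{network}, a step broadcasts a message or receives a set of messages that were broadcast earlier. Every broadcast message is returned by almost all receive steps of every process.

In both models, one admissible behavior is the \emph{atomic} one: every operation takes a single step, and a \textit{get} or receive returns everything added or broadcast so far.

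\subsection{Consensus}

Every process has an input in $\{0,1\}$ and may decide once. The decision is recorded in its state, and the process continues to take steps. A detector \emph{solves consensus} if some algorithm that uses it satisfies the following in all fair runs.
\begin{description}[\IEEEsetlabelwidth{Termination:}]
\item[Validity:] Only inputs are decided.
\item[Termination:] All correct processes decide.
\item[Agreement:] All decisions are equal.
\end{description}
Larger countable domains reduce to this case as usual: the processes announce their inputs and agree bit by bit on a prefix-free code of one of them.

A detector is the \emph{weakest for consensus} in a class of detectors if it belongs to the class, solves consensus, and can be emulated from every member of the class that solves consensus.

\section{Implementing consensus with $\Gamma$}\label{sec:suff}

\begin{definition}\label{def:gamma}
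The detector $\Gamma$ outputs at every process a finite set of positive integers that never shrinks. The \emph{committee} $Q_r$ is the set of processes whose output contains $r$ at some time. There is an index $r^*$ such that each of $Q_1,\dots,Q_{r^*}$ contains a correct process, and
\begin{itemize}
\item $|Q_{r^*}|=1$, or
\item all members of $Q_{r^*}$ are correct and $Q_{r^*+1}=\emptyset$.
\end{itemize}
\end{definition}

The processes learn neither $r^*$, nor the size of a committee, nor which alternative holds. For example, a process with access to $A\Omega$ can output $\{1,\dots,k\}$ once it has been told $k$ times that it is the leader. Then the first alternative holds.

\subsection{Implementation}

We use three kinds of objects. All their operations terminate at correct processes.

A \emph{flag} has operations $\fraise$ and $\ftest$. A test returns true only if a raise has been invoked. Once a raise has finished, almost all tests return true. A flag is implemented by a Boolean register, by a value in a weak-set, or by a message. In shared memory, flags are moreover \emph{prompt}: every test that begins after a raise has finished returns true.

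A \emph{conflict detector} has operations $\fcheck(0)$ and $\fcheck(1)$. A call $\fcheck(i)$ returns true only if $\fcheck(1-i)$ has been invoked, and two calls with different arguments do not both return false. With prompt flags $x_0$ and $x_1$, the call $\fcheck(i)$ raises $x_i$ and then tests $x_{1-i}$.

An \emph{adopt-commit} object is called with a bit and returns a bit with a grade, $\commit$ or $\adopt$. If all arguments equal $v$, all calls return $(\commit,v)$. If one call returns $(\commit,v)$, all calls return the bit $v$. Three conflict detectors $X,Y_0,Y_1$ implement this object. A call with argument $v$ begins with $X.\fcheck(v)$.
\begin{itemize}
\item If this returns false, the call keeps $v$, and it commits iff $Y_v.\fcheck(0)$ returns false.
\item Otherwise the grade is $\adopt$, and the call switches to $1-v$ iff $Y_{1-v}.\fcheck(1)$ returns true.
\end{itemize}
With equal arguments, all checks return false. If some call commits $v$, then no call with argument $1-v$ gets false from $X$. So $Y_{1-v}.\fcheck(0)$ is never invoked and nobody gives up $v$, while every call with argument $1-v$ gets true from $Y_v$ and switches.

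Algorithm~\ref{alg:cons} has one round per committee. It uses adopt-commit objects $AC$ and conflict detectors $CD$, and its tasks are interleaved fairly. In round $r$, the members of $Q_r$ try to agree on a result. They may fail if one of them crashes. Therefore a process that knows of a next committee accepts the proposal of any member.

\begin{algorithm}[htb]
{\small
\SetKwFor{Task}{task}{}{end}
\SetKw{WaitUntil}{wait until}
\Task{announce}{
  whenever $\Gamma$ outputs a new $r$: $\fraise(\staffed[r])$\;
}
\Task{main}{
  $\val:=$ input\;
  \For{$r=1,2,\dots$}{
    start task $\serve(r,\val)$\;
    \WaitUntil for some $v$, $\ftest(\result[r,v])$, or both $\ftest(\proposed[r,v])$ and $\ftest(\staffed[r+1])$\nllabel{l:wait}\;
    $(g,\val):=AC[r](v)$\;
    \lIf{$g=\commit$ and undecided}{decide $\val$}
  }
}
\Task{$\serve(r,v)$}{
  \WaitUntil the output of $\Gamma$ contains $r$\;
  $\fraise(\proposed[r,v])$\;
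  \For{$k=1,2,\dots$}{
    $(g,v):=AC[r,k](v)$\;
    \If{$g=\commit$}{$\fraise(\result[r,v])$; \textbf{exit}\;}
    \If{$CD[r,k].\fcheck(v)$}{
      \leIf{$v=1$}{\textbf{exit}}{$v:=1$}
    }
  }
}
\caption{Consensus with $\Gamma$.}\label{alg:cons}
}
\end{algorithm}

\subsection{Analysis}

\begin{lemma}\label{lem:serve}
The flag $\result[r,v]$ is raised for at most one $v$, and only if $\proposed[r,v]$ is raised. If $Q_r$ is nonempty and all its members are correct and start round $r$, then some flag $\result[r,v]$ is raised.
\begin{IEEEproof}
Consider the tasks $\serve(r,\cdot)$. Let $k$ be the first iteration in which one of them commits, say $v$. All tasks leave $AC[r,k]$ with $v$, so their checks return false, and those that continue commit $v$ in iteration $k+1$. If $\proposed[r,v]$ is never raised, all tasks enter the loop with $1-v$ and commit this value.

For the last claim, suppose that no task commits, and let $N_k$ be the set of processes that enter iteration $k$. A task exits only if its $\fcheck(1)$ returns true. In that case some task has called $\fcheck(0)$, and that task continues. So the finite sets $N_1\supseteq N_2\supseteq\cdots$ are nonempty, and $N_k=N_{k+1}$ for some $k$. If nobody calls $\fcheck(1)$ in iteration $k$, all tasks keep $0$. Otherwise such a call returns false, so every $\fcheck(0)$ returns true and all tasks end the iteration with $1$. In both cases they commit in iteration $k+1$, a contradiction.
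\end{IEEEproof}
\end{lemma}

\begin{theorem}\label{thm:suff}
Given flags and conflict detectors, and in particular in shared memory, Algorithm~\ref{alg:cons} solves consensus with $\Gamma$ in every environment.
\begin{IEEEproof}
By Lemma~\ref{lem:serve}, a value obtained in Line~\ref{l:wait} of round $r$ is the value with which a member of $Q_r$ started that round. Hence, if all processes that start a round do so with $v$, only $v$ is committed from then on. This gives validity. It also gives agreement, because a commit of $v$ in $AC[r]$ makes everybody start round $r+1$ with $v$.

For termination, suppose that all correct processes start a round $r<r^*$. A correct member of $Q_r$ raises a flag $\proposed[r,v]$, and a correct member of $Q_{r+1}$ raises $\staffed[r+1]$. So all correct processes finish round $r$, and by induction they start round $r^*$. In both alternatives of Definition~\ref{def:gamma}, all members of $Q_{r^*}$ are correct. By Lemma~\ref{lem:serve}, the correct processes finish round $r^*$ too.

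All values obtained in Line~\ref{l:wait} of round $r^*$ are equal. In the first alternative there is only one proposal. In the second, $\staffed[r^*+1]$ is never raised and there is only one result. Thus every call of $AC[r^*]$ commits.
\end{IEEEproof}
\end{theorem}

\section{Emulating $\Gamma$ in shared memory}\label{sec:nec}

Let $A$ be an algorithm that solves consensus with a detector $D$. We first isolate the valence argument of \cite{CHT,LH} in a form that we can use in both communication models. Then we describe the emulation.

\subsection{Blocking pairs}

An \emph{arena} consists of finitely many \emph{agents}, a set of \emph{samples} for every agent, and a strict partial order $\prec$ on the samples. Every sample carries a detector value, and agents may share samples. An agent is \emph{live} if it has infinitely many samples. The arena is \emph{regular} if some agent is live and every sample precedes almost all samples.

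An \emph{event} consists of an agent, one of its samples and a bit. A \emph{schedule} is a sequence of events whose samples increase under $\prec$. It is executed as follows. The first event of an agent starts a copy of $A$ with the bit as input. Every further event lets this copy take one step. A query returns the value of the sample, and communication is atomic. A schedule is \emph{fair} if all live agents occur infinitely often.

\begin{definition}
A finite schedule $\sigma$ and an agent $z$ form a \emph{blocking pair} if there is no schedule $\sigma\tau$ such that $z$ does not occur in $\tau$ and an agent other than $z$ has decided in $\sigma\tau$.
\end{definition}

\begin{lemma}\label{lem:block}
Suppose that in a regular arena no schedule has two different decisions, and every fair schedule has a decision, which is $v$ if all its bits are $v$. Then the arena has a blocking pair.
\begin{IEEEproof}
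We keep only the samples that follow all samples of the agents that are not live. These are almost all samples. A nonempty schedule of such samples loses none of its extensions, so it suffices to find a blocking pair with a nonempty schedule in the smaller arena.

Every finite schedule has a fair extension. Call it \emph{bivalent} if both values are decided in extensions, and \emph{$v$-valent} if only $v$ is. Suppose that $\alpha$ and $\beta$ have opposite valences, that their final configurations differ only in the state of agent $y$, and that the last sample of $\beta$ equals or follows that of $\alpha$. Then $(\beta,y)$ is blocking, because a continuation without $y$ in which another agent has decided would apply to $\alpha$ as well. We find such $\alpha$ and $\beta$.

The empty schedule is bivalent, and a bivalent schedule has no decision. Hence there are a bivalent $\sigma$ and a live agent $z$ such that no proper extension of $\sigma$ that ends with an event of $z$ is bivalent. Otherwise we could serve the live agents in turn and obtain a fair schedule without a decision.

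Take two finite extensions of $\sigma$ that decide $0$ and $1$, and an event $e$ of $z$ whose sample follows all their samples. We can append $e$ to every schedule on the way from $\sigma$ to either extension, and the result is never bivalent. At the two ends it has opposite valences. So there are an extension $\tau$ of $\sigma$ and an event $e'$ such that $\tau e$ and $\tau e'e$ have opposite valences. Let $y$ be the agent of $e'$.
\begin{itemize}
\item Suppose $y=z$. Then $\tau e'$ is not bivalent and has the valence of $\tau e'e$. A communication step does not depend on its sample, so $\tau e'$ and $\tau e$ differ only in the state of $z$.
\item Suppose $y\ne z$, and either $e'$ is not a write, add or broadcast, or $e$ and $e'$ write the same register. Then $\tau e$ and $\tau e'e$ differ only in the state of $y$.
\item In the remaining case, let $e''$ be an event of $y$ that can follow $e$. It performs the same update as $e'$, and the contents of the memory or network do not depend on the order of this update and $e$. So $\tau e'e$ and $\tau ee''$ differ only in the state of $z$.
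\end{itemize}
Each case gives a blocking pair.
\end{IEEEproof}
\end{lemma}

\subsection{Implementation}

In Algorithm~\ref{alg:emul}, the processes publish their observations as nodes. A \emph{node} is defined recursively as a triple $v=(w,K,d)$. Here $w$, the \emph{parent}, is a node or $\bot$, $K=K(v)$ is a finite set of nodes, and $d$ is a value of $D$. We write $u\prec v$ if $u\in K(v)$, and we put $X(v)=K(v)\cup\{v\}$. We fix an enumeration of the countably many nodes and use one flag for each.

\begin{algorithm}[htb]
{\small
$\last:=\bot$; $K:=\emptyset$; $\out:=\emptyset$\;
\For{$k=1,2,\dots$}{
  \ForEach{$u$ among the first $k$ nodes}{
    \If{$\ftest(u)$}{$\fraise(u)$; $K:=K\cup X(u)$\;}
  }
  $d:=$ query $D$; $v:=(\last,K,d)$\nllabel{l:form}\;
  $\textit{seen}:=\ftest(v)$\nllabel{l:seen}\;
  $\fraise(v)$; $K:=K\cup\{v\}$\;
  \If{not seen}{
    $\last:=v$; $\out:=\out\cup\seats(v)$\nllabel{l:out}\;
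  }
}
\caption{Emulating $\Gamma$ in the variable $\out$.}\label{alg:emul}
}
\end{algorithm}

A process \emph{holds} $v$ if it forms $v$ in Line~\ref{l:form} and then gets false in Line~\ref{l:seen}. Several processes may hold the same node. With prompt flags, the test excludes those that lag behind. It remains to define the local function $\seats$.

\emph{Tracks.} Let $X$ be a set of nodes that is closed under parents. It is a forest. We count a node among its own ancestors and descendants. A node is \emph{unbranched} if its descendants in $X$ form a path. A \emph{head} is an unbranched node without an unbranched proper ancestor, and its descendants form its \emph{track}.

For a set $S$ of heads, the arena $\Ar(X,S)$ has an agent $(a,0)$ for every head $a$, and a second agent $(a,1)$ for every $a\in S$. The samples of these agents are the nodes on the track of $a$, and the order is $\prec$. Thus $S$ lists the tracks that we treat as belonging to at least two processes.

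\emph{Guesses.} Fix an enumeration of all possible pairs of a finite sequence of events and an agent. The \emph{guess} of $X$ is the following sequence $g_0,g_1,\dots$. The entry $g_0$ is the set of heads of $X$. For $j\ge1$, the entry $g_j$ is the first blocking pair of
\[ \Ar(X,\{a_1,\dots,a_{j-1}\}), \]
and $a_j$ is the head of its agent. We stop at the first index $\ell$ with $a_\ell\in\{a_1,\dots,a_{\ell-1}\}$, which we call the \emph{length} of the guess. For $j>\ell$ we put $g_j=g_\ell$ and $a_j=a_\ell$. If the arena for some index $j$ has no blocking pair, the guess \emph{stalls at $j$} and is undefined from there on.

The guess of a node $v$ is that of the finite set $X(v)$, and we write $g_j(v)$, $a_j(v)$ and $\ell(v)$. It never stalls, since a single event with sample $v$ has no continuation and forms a blocking pair with its agent.

\emph{Phases.} The \emph{phase} $\varphi(v)$ is defined recursively. Let $m$ be the largest phase in $K(v)$, or $0$ if $K(v)$ is empty. If $m>0$ and all nodes of phase $m$ in $K(v)$ have the same guess as $v$, then $\varphi(v)=m$. Otherwise $\varphi(v)=m+\ell(v)$. Phases do not decrease along $\prec$, and $\varphi(v)\ge\ell(v)$ by induction.

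\emph{Seats.} A \emph{slot} is a pair $(f,j)$ with $1\le j\le f$. We identify the slots, in lexicographic order, with the positive integers. The set $\seats(v)$ consists of the slots $(f,j)$ with $f\le\varphi(v)$ such that
\begin{enumerate}
\item[(i)] $v$ is a descendant of $a_j(v)$, or
\item[(ii)] $X(v)$ contains two nodes of phase at least $f$ whose guesses differ in one of the entries $0,\dots,j$.
\end{enumerate}
Rule (i) appoints the holders of the $j$-th track of the guess. Rule (ii) makes a committee harmless, by letting everybody join it, if it rests on a guess that has changed.

\subsection{Analysis}

Fix a fair run of Algorithm~\ref{alg:emul} with $F$ and $H\in D(F)$. Let $G$ be the set of nodes for which some raise finishes, and let $P(v)$ be the set of holders of $v$. By induction on the run, whenever a node $u$ is in a variable $K$, a raise of $u$ has finished and $K(u)\subseteq K$. So $\prec$ is a strict partial order on $G$ in which parents precede their children. For $v\in G$, the set $X(v)$ is a subset of $G$ that is closed under parents.

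\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item[(a)] Every $v\in G$ has a holder. A holder of $v$ holds all ancestors of $v$. If two nodes have a common holder, one is an ancestor of the other.
\item[(b)] Exactly the correct processes hold infinitely many nodes. Every node of $G$ precedes almost all nodes of $G$.
\item[(c)] $G$ has finitely many heads, and $X(v)$ has the same heads for almost all $v\in G$. Every correct process holds a head and its entire track. A track is infinite iff its head has a correct holder.
\item[(d)] Suppose that flags are prompt and $u\prec v$. Then every holder of $u$ makes its query for $u$ before any holder of $v$ makes its query for $v$.
\end{enumerate}
\begin{IEEEproof}
(a) The first process that invokes $\fraise(v)$ has not seen this flag raised. So it has formed $v$ and holds it. The other claims hold because the parent of a held node is the previous node held by the same process.

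(b) By (a), $\bot$ and every node have at most $|\Pi|$ children in $G$. While $\last$ is unchanged at a correct process, every iteration forms a new child of $\last$ in $G$, since $K$ grows. So $\last$ changes infinitely often. Further, every $u\in G$ eventually enters $K$ at every correct process, and the faulty processes form only finitely many nodes.

(c) By (a), the forest $G$ has at most $|\Pi|$ maximal paths. A node is unbranched iff it lies on only one of them. So every maximal path contains exactly one head, and every node outside the tracks is an ancestor of two heads. Consequently, a subset of $G$ that is closed under parents and contains the heads of $G$ has exactly these heads. By (b), almost all $X(v)$ are of this kind.

The nodes held by a correct process form an infinite maximal path, which ends in a track. Conversely, the nonempty finite sets $P(v)$ decrease along an infinite track. They have a common member, which is correct.

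(d) A holder of $u$ makes its query before a test of $u$ that returns false, hence before any raise of $u$ finishes. A holder of $v$ makes its query when $u\in K$, hence after such a raise.
\end{IEEEproof}
\end{lemma}

In particular, all arenas $\Ar(G,S)$ are regular. To turn their schedules into runs, we use an \emph{assignment}, which gives every holder of a head $a$ to one of the agents of $a$. The \emph{performers} of an event are the processes that are assigned to its agent and hold its sample.

\begin{lemma}\label{lem:real}
Suppose that every event of a schedule of $\Ar(G,S)$ has a performer. Then there is a run of $A$ with $D$, with the same correct processes as in $F$, in which the performers of every event reach the state of its agent. The run is fair if all agents with a correct process occur infinitely often.
\begin{IEEEproof}
We use $F$ and $H$. Give every process the input of its agent. Processes without a started agent may get any input. For every event that is a step, let each performer take this step at the time of its query for the sample in Line~\ref{l:form}. By Lemma~\ref{lem:tree}(d), these steps occur in blocks, one for each event, in the order of the schedule.

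By Lemma~\ref{lem:tree}(a), a performer of an event has performed all earlier events of its agent and no others. By induction it is therefore in the state of the agent. The queries in a block all return the value of the sample. Consecutive identical reads or gets return the same result, and consecutive identical writes or adds have the effect of one. This continues the induction. By Lemma~\ref{lem:tree}(c), every correct process is assigned to an agent and performs all its events, which gives fairness.
\end{IEEEproof}
\end{lemma}

Part (b) of the next lemma is the key point. It requires only that the \emph{finite} schedule $\sigma$ can be performed. The tracks in $S$ need not have two correct holders.

\begin{lemma}\label{lem:sound}
Let $S$ be a set of heads of $G$.
\begin{enumerate}
\item[(a)] If every head in $S$ has at least two correct holders, then $\Ar(G,S)$ has a blocking pair.
\item[(b)] Let $(\sigma,z)$ be a blocking pair of $\Ar(G,S)$, and let $a$ be the head of $z$. For every $a'\in S$, let $Y_{a'}\subseteq P(a')$ consist of at least two processes, each of which holds all nodes of the track of $a'$ that occur in $\sigma$. Then $a$ has a correct holder. If $a\in S$, all members of $Y_a$ are correct.
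\end{enumerate}
\begin{IEEEproof}
(a) Choose an assignment that gives a correct process to both agents of every head in $S$. Then every event has a performer, and the live agents are those with a correct process. By Lemma~\ref{lem:real} and the correctness of $A$, Lemma~\ref{lem:block} applies.

(b) Suppose that the conclusion fails. Then either $a\notin S$ and $a$ has no correct holder, or $a\in S$ and some $q\in Y_a$ is faulty. Choose an assignment that gives a member of $Y_{a'}$ to both agents of every $a'\in S$. In the second case, choose it such that $q$ is the only process of $z$. Now every event of $\sigma$ has a performer, and $z$ has no correct process.

Extend $\sigma$ by serving in turn, forever, the agents that have a correct process. By Lemma~\ref{lem:real} this gives a fair run of $A$. A correct process decides in it, and so does its agent. Hence $(\sigma,z)$ is not blocking.
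\end{IEEEproof}
\end{lemma}

\begin{lemma}\label{lem:conv}
If the entry $g_j$ of the guess of $G$ is defined, then $g_j(v)=g_j$ for almost all $v\in G$. If the guess of $G$ stalls at $j$, then $g_j(v)$ takes every value for only finitely many $v\in G$.
\begin{IEEEproof}
For $j=0$ this is Lemma~\ref{lem:tree}(c). If $X(v)$ has the heads of $G$, the schedules of $\Ar(X(v),S)$ are those schedules of $\Ar(G,S)$ whose samples lie in $X(v)$. Every finite subset of $G$ is contained in almost all $X(v)$. So a blocking pair of $\Ar(G,S)$ is blocking in $\Ar(X(v),S)$ for almost all $v$. Any other pair either does not belong to $\Ar(G,S)$ or is refuted by a finite schedule, so it is blocking for only finitely many $v$. Both claims follow by induction on $j$, since every pair has finitely many predecessors in the enumeration.
\end{IEEEproof}
\end{lemma}

Let $Q_{f,j}$ be the set of processes that output the slot $(f,j)$, and let $G_f=\{v\in G:\varphi(v)\ge f\}$. The slot is \emph{used} if $G_f\ne\emptyset$. In that case $G_f$ contains almost all nodes of $G$. The used slots form an initial segment, and nobody outputs an unused slot. A used slot $(f,j)$ is \emph{clean} if the guesses of all nodes in $G_f$ agree in the entries $0,\dots,j$.

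\begin{lemma}\label{lem:slot}
Let $(f,j)$ be a used slot with $|Q_{f,i}|\ge2$ for all $1\le i<j$. Then $Q_{f,j}$ contains a correct process. If moreover $(f,j)$ is clean and the guesses in $G_f$ have length at most $j$, then all members of $Q_{f,j}$ are correct.
\begin{IEEEproof}
If the slot is not clean, almost all $X(v)$ contain two nodes that show this, and all correct processes join $Q_{f,j}$ by rule (ii).

Let the slot be clean. By Lemma~\ref{lem:conv}, the common entries $g_0,\dots,g_j$ are those of the guess of $G$. Rule (ii) never applies to a slot $(f,i)$ with $i\le j$. So $Q_{f,i}$ consists of the processes that execute Line~\ref{l:out} for a node of $G_f$ on the track of $a_i$. In particular, $Q_{f,i}$ is a subset of $P(a_i)$ and contains all correct holders of $a_i$.

Let $k$ be the minimum of $j$ and the length of a guess in $G_f$. Then $g_j=g_k=(\sigma,z)$ is a blocking pair of $\Ar(G,S)$, where $S$ consists of the distinct heads $a_1,\dots,a_{k-1}$. Put $Y_{a_i}=Q_{f,i}$ for $i<k$. A member of this set holds a node $v\in G_f$ on the track of $a_i$. Since $g_j(v)=(\sigma,z)$, all nodes of $\sigma$ lie in $X(v)$. Those on the track of $a_i$ are therefore ancestors of $v$, and the process holds them.

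So Lemma~\ref{lem:sound}(b) applies. The head $a_j$ has a correct holder, which belongs to $Q_{f,j}$. If the length is at most $j$, then $a_j=a_i$ for some $i<k$, and all members of $Q_{f,j}=Q_{f,i}=Y_{a_i}$ are correct.
\end{IEEEproof}
\end{lemma}

\begin{theorem}\label{thm:weakest}
In anonymous shared memory, $\Gamma$ is the weakest of all failure detectors for consensus, in every environment.
\begin{IEEEproof}
By Theorem~\ref{thm:suff}, it remains to show that the outputs of Algorithm~\ref{alg:emul} satisfy Definition~\ref{def:gamma}. They are finite and never shrink.

Suppose that some used slot has fewer than two members, and take the first one. By Lemma~\ref{lem:slot}, this slot and all earlier ones have a correct member. So the first alternative of the definition holds.

From now on, let all used slots have at least two members. By Lemma~\ref{lem:slot}, each of them has a correct member. We claim that the guess of $G$ does not stall. Otherwise, by Lemma~\ref{lem:sound}(a), one of its heads $a_i$ has at most one correct holder. We distinguish two cases.
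\begin{itemize}
\item The phases are unbounded. Only finitely many nodes have a faulty holder or disagree with the guess of $G$ in the entries $0,\dots,i$. Choose $f\ge i$ above all their phases. Then $(f,i)$ is used and clean, and $Q_{f,i}$ consists of correct holders of $a_i$. So $|Q_{f,i}|\le1$, a contradiction.
\item There is a largest phase $f$. All nodes of phase $f$ have the same guess, since a node that follows two of them with different guesses would have a larger phase. So almost all nodes have the same guess. This contradicts the second part of Lemma~\ref{lem:conv}.
\end{itemize}

Hence the guess of $G$ has some length $\ell$, and by Lemma~\ref{lem:conv} almost all nodes have this guess. Let $m$ bound the phases of the other nodes. By induction along $\prec$, no phase exceeds $m+\ell$. Indeed, let $v$ have the guess of $G$. If the largest phase in $K(v)$ is at most $m$, then $\varphi(v)\le m+\ell$. If it is larger, all nodes of that phase have the guess of $v$, and $v$ inherits it.

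So there is a largest phase $f$. As above, all nodes of phase $f$ have the same guess, and its length is at most $f$. By Lemma~\ref{lem:slot}, all members of $Q_{f,f}$ are correct. The next slot is unused, so the second alternative holds.
\end{IEEEproof}
\end{theorem}

The counter $C$ of \cite{BT16} is eventually incremented after every failure, and it stabilizes if at least two processes are correct. Since $C$ and $A\Omega$ solve consensus, $\Gamma$ can be emulated from each of them. The converse fails.

\begin{proposition}
If the environment contains all failure patterns of three processes with at most one crash, then neither $A\Omega$ nor $C$ can be emulated from $\Gamma$.
\begin{IEEEproof}
Let nobody crash, let $\Gamma$ output $\{1\}$ everywhere, and let the processes take atomic steps in turn. Their states are equal after every turn, so no single leader emerges.

Now let $\Gamma$ output $\{1\}$ at a correct process $p$, and $\emptyset$ at $q$ and $q'$. This is legal also if $q$ or $q'$ crashes. Suspend $q$ and $q'$ alternately, each time until the emulated counter has signalled a failure. This must happen, because the suspended process might have crashed. The resulting run is fair and has no crash, but the counter does not stabilize.
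\end{IEEEproof}
\end{proposition}

\section{Networks and untimed failure detectors}\label{sec:net}

In this section, the environment is closed under postponing crashes by finite amounts of time. An example is the environment of all failure patterns. To \emph{slow down} a history, we repeat each entry of each sequence $H(p,0),H(p,1),\dots$ finitely often and postpone the crash of $p$ accordingly. A detector $D$ is \emph{untimed} if this turns every $H\in D(F)$ into a history in $D(F')$, where $F'$ is the new failure pattern.

\begin{definition}
The detector $\Lambda$ outputs at every process a finite set of \emph{labels} and a finite set of \emph{quorums}, neither of which ever shrinks. A quorum is a finite set of labels. A set of processes \emph{covers} a quorum if each label of the quorum is at some time among the labels of one of these processes.
\begin{description}[\IEEEsetlabelwidth{Completeness:}]
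\item[Intersection:] If two sets of processes each cover a quorum that is output somewhere, then they intersect.
\item[Completeness:] Every correct process eventually outputs a quorum that the correct processes cover.
\end{description}
\end{definition}

The pair $(\Gamma,\Lambda)$ outputs a value of each of the two detectors. It is untimed.

\begin{lemma}\label{lem:cd}
In a network, $\Lambda$ implements conflict detectors.
\begin{IEEEproof}
A call $\fcheck(i)$ broadcasts a request for $i$. When a process first receives a request for the object, it fixes a requested bit $i$ as its vote. From then on, it broadcasts $(i,\lambda)$ for each of its present and future labels $\lambda$. The call returns true if it receives a request for $1-i$. It returns false if it has received $(i,\lambda)$ for all labels $\lambda$ of one of its quorums.

If calls with both arguments returned false, the voters for $0$ and the voters for $1$ would be disjoint sets that each cover a quorum. For termination, suppose that $1-i$ is never requested. Then all correct processes vote for $i$, and completeness applies.
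\end{IEEEproof}
\end{lemma}

\begin{lemma}\label{lem:retime}
Let $D$ be untimed and $H\in D(F)$. Let $(p_1,t_1),(p_2,t_2),\dots$ be points at which $H$ is defined, such that the times of each single process increase. Then there are $F'$ with the same correct processes, $H'\in D(F')$ and times $t'_1<t'_2<\cdots$ with $H'(p_i,t'_i)=H(p_i,t_i)$ for all $i$.
\begin{IEEEproof}
Put $t'_0=0$ and $t'_i=t'_{i-1}+t_i+1$. The delays $t'_i-t_i$ are positive and increasing. So, for $i=1,2,\dots$, we can repeat the entry $H(p_i,t_i)$ until its last copy is at time $t'_i$.
\end{IEEEproof}
\end{lemma}

\begin{theorem}\label{thm:net}
In anonymous networks, $(\Gamma,\Lambda)$ is the weakest untimed failure detector for consensus, in every environment that is closed under postponing crashes.
\begin{IEEEproof}
It solves consensus by Theorem~\ref{thm:suff} and Lemma~\ref{lem:cd}. Conversely, let $A$ solve consensus with an untimed $D$, and run Algorithm~\ref{alg:emul} with messages as flags.

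Promptness was used only in Lemma~\ref{lem:tree}(d), and that part only to order the steps in Lemma~\ref{lem:real}. Now we list the queries of the performers in the order of the schedule, and Lemma~\ref{lem:retime} provides a history in which the steps can be taken in this order. Atomic broadcasts and receives behave like adds and gets. So Lemma~\ref{lem:real} still holds, and the algorithm emulates $\Gamma$.

To emulate $\Lambda$, a process that executes Line~\ref{l:out} adds $v$ to its labels. For any two schedules $\sigma^0$ and $\sigma^1$ of $\Ar(X(v),\emptyset)$ in which $0$ and $1$ are decided, respectively, it also adds the set of all their samples as a quorum.

For completeness, serve the infinite tracks of $G$ in turn, with all bits equal to $i$. By Lemma~\ref{lem:real}, a finite prefix $\sigma^i$ of this schedule decides $i$. All its samples become labels of correct processes. Both $\sigma^0$ and $\sigma^1$ are schedules of $\Ar(X(v),\emptyset)$ for almost all $v$, so every correct process outputs their quorum.

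For intersection, suppose that disjoint sets $Y$ and $Y'$ cover two quorums. Take $\sigma^0$ from the first quorum and $\sigma^1$ from the second. For every agent of $\sigma^0$, choose a process in $Y$ that holds its last sample. By Lemma~\ref{lem:tree}(a), this process holds all samples of the agent in $\sigma^0$, and different agents get different processes. In the same way, choose processes in $Y'$ for the agents of $\sigma^1$.

By Lemma~\ref{lem:retime}, there is a finite run of $A$ in which the first group executes $\sigma^0$ and then the second executes $\sigma^1$, while all messages between the groups are delayed. It extends to a fair run in which both values are decided, a contradiction.
\end{IEEEproof}
\end{theorem}

\section{Networks and Borel failure detectors}\label{sec:borel}

The histories for a failure pattern form a product of countable discrete spaces. We call a detector \emph{Borel} if all sets $D(F)$ are Borel. We call it \emph{analytic} if they are analytic, that is, projections of Borel sets. We use the following facts about Polish spaces \cite{Kechris}.
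\begin{itemize}
\item Borel sets are analytic. Analytic sets are closed under countable unions, countable intersections and projections.
\item If $U$ is analytic, so is the set of all $x$ such that $(x,\rho)\in U$ for comeager many $\rho$ (Novikov, \cite[29.22]{Kechris}).
\item Two disjoint analytic sets are separated by a Borel set (Lusin, \cite[14.7]{Kechris}).
\item For every analytic $U\subseteq\{0,1\}^\omega$ there is a \emph{tree} $T$, a prefix-closed set of pairs of equally long finite sequences, such that $x\in U$ iff some $y\in\N^\omega$ has $(x|k,y|k)\in T$ for all $k$. Here $x|k$ is the prefix of length $k$.
\end{itemize}

We fix $n\ge5$ and an environment that contains all failure patterns of some $n$ processes with at most one crash.

To make the negative result as strong as possible, we allow a more liberal kind of emulation. An algorithm may \emph{emit} a value in any step. The \emph{window} of an emission consists of the times after the previous emission of the same process (or from time $0$), up to and including the time of this one. A run with failure pattern $F$ is \emph{good} for a detector $W$ if
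\begin{itemize}
\item every correct process emits infinitely often, and
\item there is an $H'\in W(F)$ such that every emission of a process $p$ equals $H'(p,t)$ for some $t$ in its window.
\end{itemize}
An algorithm \emph{weakly emulates} $W$ if all its fair runs are good. An emulation becomes a weak one by emitting its variable in every step. So does an emulation by queries and responses as in \cite{JT}, if it is queried repeatedly.

\subsection{Detectors that hide a correct process}

Let $b:\{0,1\}^\omega\to\{0,1\}$ be a Borel function, and let $T_c$ be a tree for $b^{-1}(c)$. Given $x$, we say that $c$ \emph{survives} $h\in\N^k$ if $(x|k,y)\in T_c$ for some $y\le h$, compared entry by entry. This is a finite test, and it is monotone in $h$.

We define a detector $D_b$. For a failure pattern with $n$ processes and at most one crash, it chooses $x\in\{0,1\}^\omega$ and gives the processes roles. There are \emph{servers} $0,\dots,n-3$, a \emph{fast twin} and a \emph{slow twin}. A server outputs its number. A twin outputs a prefix of $x$, whose length we call its \emph{clock}. A twin is not told whether it is fast or slow. Clocks never decrease, and they are unbounded at correct twins. The detector makes two promises.
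\begin{enumerate}
\item[(P1)] The fast twin and server $b(x)$ are correct.
\item[(P2)] If the slow clock reaches $k$, then $b(x)$ survives $(h(1),\dots,h(k))$, where $h(j)$ is the fast clock at the first time when the slow clock is at least $j$.
\end{enumerate}
For every other failure pattern, $D_b$ outputs \textit{chief} at one correct process and \textit{follower} at all others.

Legal histories exist. Make the faulty process, if there is one, the slow twin, take $y$ with $(x|k,y|k)\in T_{b(x)}$ for all $k$, and let the fast clock run so far ahead that $h\ge y$. The detector is Borel: for each of the finitely many choices of roles, $x$ and $b(x)$ are Borel functions of the history, and (P2) is a countable conjunction of finite tests.

\begin{lemma}\label{lem:Db}
$D_b$ solves consensus in the network.
\begin{IEEEproof}
If there is a chief, all processes decide its input. Otherwise the servers give us $\Lambda$: the labels are their numbers, and the quorums are the majorities of servers. By Lemma~\ref{lem:cd} we have an adopt-commit object.

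The twins broadcast their inputs. Every process submits the first such input that it receives to the adopt-commit object, and it decides if it commits. If the twins broadcast only one value, all correct processes decide.

Otherwise all correct processes learn that the twins have different inputs, which can then serve as their IDs. A process that has learned this and has left the adopt-commit object joins a consensus algorithm for $n$ processes with IDs, a correct majority and $\Omega$ \cite{CT}. It proposes the bit returned by the object, and it decides the outcome unless it has decided already. This preserves validity and agreement. It remains to implement $\Omega$ in this case.

For every $k\ge1$, a twin broadcasts its $k$-th \emph{tick}, containing $x|k$, once it has seen a clock of at least $k$. When it receives the $k$-th tick of the other twin, it queries its clock and broadcasts the result as its $k$-th \emph{reading}. Let $h'(k)$ be the larger of the two $k$-th readings. The fast twin takes its reading after the slow clock has reached $k$, so $h'(k)\ge h(k)$.

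If a process finds that some $c$ does not survive $(h'(1),\dots,h'(k))$, it trusts server $1-c$ forever. By (P2) this is server $b(x)$, which is correct, and all correct processes eventually find the same. Until then, a process trusts a twin from which it has received the most ticks.

If both twins are correct, all $h'(k)$ are defined. Then $1-b(x)$ eventually fails to survive, since otherwise K\"onig's lemma would give an infinite branch for $x$ in $T_{1-b(x)}$. So if no correct process ever trusts a server, the slow twin has crashed, and all correct processes eventually trust the fast twin forever.
\end{IEEEproof}
\end{lemma}

\subsection{Analysis}

Twins with different inputs can measure how far apart their clocks are. An emulation has no inputs, and we now show that for a suitable $b$ it cannot preserve this information in an analytic detector.

Let $W$ be an analytic detector with which an algorithm $B$ solves consensus. We code states, messages and values by integers and fix a Borel map $x\mapsto R_x$ from $\{0,1\}^\omega$ onto the emitting automata. We fix the servers and call the two twins $p$ and $q$.

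A \emph{word} $\rho$ is an infinite sequence over $\{0,\dots,n-3,*\}$ with infinitely many letters $*$. Together with $x$, it defines an execution of $n-1$ copies of $R_x$, one for each letter. The copies take steps in the order $\rho$ and communicate atomically. A query of copy $i$ returns $i$. If the $k$-th step of copy $*$ is a query, it returns $x|k$.

Let $\delta$ be a strictly increasing sequence of positive integers, and let $s\in\{p,q\}$. We define a run $\Run(x,\rho,\delta,s)$ of $n$ processes with slow twin $s$. The $j$-th step of the above execution is taken at time $2j$, and the fast twin plays $*$. The slow twin repeats the $k$-th step of $*$, with the same result, one time unit after the fast twin has taken its step number $\delta(k)$. Its broadcasts are duplicates and affect nobody. The clock of a twin is the number of steps that it has taken, so that $h=\delta$ in (P2). The run up to time $2j+1$ depends only on the first $j$ letters of $\rho$.

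For a finite sequence $w$ of letters and a process $z$, let $\rho_{w,z}$ be $w$ followed by a cyclic repetition of all letters, omitting $z$ if it is a server. Put $s=z$ if $z$ is a twin, and $s=q$ otherwise. The run $\Crash(x,w,\delta,z)$ arises from $\Run(x,\rho_{w,z},\delta,s)$ by crashing $z$ at time $2|w|+2$. This removes the later steps of $z$ if it is a twin, and changes no other step.

For $c\in\{0,1\}$, let $U_c$ be the set of all $x$ for which there is a $\delta$ such that
\begin{enumerate}
\item[(1)] for comeager many $\rho$, the failure-free runs $\Run(x,\rho,\delta,p)$ and $\Run(x,\rho,\delta,q)$ are good for $W$, and
\item[(2)] $\Crash(x,w,\delta,z)$ is good for $W$, for all $w$ and all $z$ other than server $c$.
\end{enumerate}
These sets do not depend on $b$.

\begin{lemma}\label{lem:U}
The sets $U_0$ and $U_1$ are analytic. If $R_x$ weakly emulates $W$ from $D_b$, then $x\in U_{b(x)}$.
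\begin{IEEEproof}
The statement that all correct processes emit infinitely often and that $H'$ matches the emissions is Borel in $(x,\rho,\delta,H')$. The statement $H'\in W(F)$ is analytic. So goodness is analytic in $(x,\rho,\delta)$, and the closure properties above give the first claim.

For the second, take $y$ with $(x|k,y|k)\in T_{b(x)}$ for all $k$, and choose $\delta\ge y$. Comeager many words contain every letter infinitely often. For these words the runs in (1) are fair, and so are all runs in (2). With $c=b(x)$, they all satisfy (P1) and (P2). Hence they are good.
\end{IEEEproof}
\end{lemma}

\begin{lemma}\label{lem:disjoint}
The sets $U_0$ and $U_1$ are disjoint.
\begin{IEEEproof}
Suppose that $x$ lies in both, with witnesses $\delta_0$ and $\delta_1$. For a word $\rho$, consider the four runs $\Run(x,\rho,\delta_c,s)$. Every process emits the same sequence of values in all four, though possibly at different times.

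We define an arena $\Ar(\rho)$ for the algorithm $B$. Its agents are the $n$ processes. The samples of a process are its emissions, each described by the process, its index and its value. We put $u\prec v$ if the window of $u$ lies entirely before that of $v$ in all four runs. A finite schedule of $\Ar(\rho)$ is also a schedule for every word that shares a long enough prefix with $\rho$, and it has the same decisions there.

By (1), there is a comeager set $Z$ of words for which all four runs are good. For $\rho\in Z$, all agents are live and the arena is regular. Take a matching history $H'$ of $W$ for one of the four runs. Every schedule becomes a run of $B$ if we perform each event at a time in its window at which $H'$ has its value. Fair schedules become fair runs. By Lemma~\ref{lem:block}, $\Ar(\rho)$ has a blocking pair.

There are only countably many pairs. By the Baire category theorem, there are a pair $(\sigma,z)$ and a finite sequence $w$ such that the words for which $(\sigma,z)$ is blocking are dense among the words that begin with $w$. We replace $w$ by a long prefix of one of these words. Density is preserved, and now all samples of $\sigma$ are emitted by time $2|w|+1$ in all four runs. So $\sigma$ is a schedule of $\Ar(\rho_{w,z})$.

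Choose $c$ such that $z$ is not server $c$. By (2), the run $\Crash(x,w,\delta_c,z)$ is good. In particular, all processes except $z$ are live in $\Ar(\rho_{w,z})$, and we can extend $\sigma$ by serving them in turn forever. The crash run arises from one of the four runs for $\rho_{w,z}$, and it retains all samples of the extended schedule with their windows. With its matching history, the schedule therefore becomes a fair run of $B$ in which $z$ crashes.

Hence some finite schedule $\sigma\tau$ of $\Ar(\rho_{w,z})$, without $z$ in $\tau$, contains a decision of another process. It is a schedule for all words close enough to $\rho_{w,z}$. By density, $(\sigma,z)$ is blocking for one of these words, a contradiction.
\end{IEEEproof}
\end{lemma}

\begin{theorem}\label{thm:borel}
Consider anonymous networks, in an environment that contains all failure patterns of some $n\ge5$ processes with at most one crash. For every analytic detector $W$ that solves consensus, there is a Borel detector that solves consensus and from which $W$ cannot be emulated, not even weakly. In particular, no Borel detector is the weakest for consensus, either among all detectors or among the Borel ones.
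\begin{IEEEproof}
By Lemmas~\ref{lem:U} and~\ref{lem:disjoint} and Lusin's theorem, there is a Borel function $b$ that equals $1$ on $U_0$ and $0$ on $U_1$. The detector $D_b$ is Borel and solves consensus by Lemma~\ref{lem:Db}. If some automaton $R_x$ weakly emulated $W$ from $D_b$, then $x\in U_{b(x)}$ by Lemma~\ref{lem:U}. This contradicts the choice of $b$.
\end{IEEEproof}
\end{theorem}

The algorithm of Lemma~\ref{lem:Db} has the trees $T_0$ and $T_1$ built in. The theorem remains true if algorithms are required to be computable. In that case, let the twins output $k$ bits of a code of the trees together with $x|k$. An emulation from this detector gives an automaton that emulates $W$ from $D_b$, and we have excluded all automata.

\section{Conclusions}

We have characterized the information about failures that anonymous processes need in order to reach consensus. With registers or weak-sets it is exactly $\Gamma$, whatever the environment. Electing a leader and counting failures are two ways of producing a decisive committee, and neither of them is necessary.

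In networks that merge identical messages, $(\Gamma,\Lambda)$ takes the place of $(\Omega,\Sigma)$ as long as detectors make no timing promises. If they may make such promises, no Borel specification describes a weakest detector.

The detectors $D_b$ behind the last result are artificial. We leave open whether an explicit weakest detector exists for a natural class that contains the untimed detectors as well as timed ones such as the perfect detector.

\end{document}
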